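\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Willmore inequality for submanifolds with boundary]{A sharp Willmore type inequality for submanifolds with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the Willmore energy of a compact Euclidean submanifold with boundary of dimension $n\geq 3$, in terms of its area and boundary area. Codimension and topology are arbitrary and no boundary condition is imposed: the boundary enters through its interior ball curvature. In particular, the inequality of Lambert and Scheuer for convex free boundary hypersurfaces in the unit ball holds with the optimal constant, without convexity, and in every domain with the interior unit ball property.
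\end{abstract}

\maketitle

\section{Introduction}

In \cite{LS} Lambert and Scheuer applied their convergence theorem for the inverse mean curvature flow \cite{LSflow} to convex disks $M^n\subset\R^{n+1}$, $n\geq 3$, which are perpendicular to the unit sphere from the inside. They obtained
\begin{equation}\label{LS}
\frac12|M|^{\frac{2-n}{n}}\int_M H^2+\omega_n^{\frac{2-n}{n}}|\del M|\geq\omega_n^{\frac{2-n}{n}}|\Sp^{n-1}|.
\end{equation}
Our purpose is to prove a sharp inequality of this kind which needs neither convexity nor a supporting sphere.

Throughout, $X\colon M\to\R^d$, $d>n$, is a smooth immersion of a compact connected $n$-manifold with nonempty boundary, and $\mu$ is its outward unit conormal. We call a continuous function $\kappa$ on $\del M$ \emph{admissible} if
\begin{equation}\label{adm}
2\ip{X(x)-X(y)}{\mu(x)}\leq\kappa(x)\,|X(x)-X(y)|^2\qquad\forall x,y\in\del M.
\end{equation}
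Where $\kappa(x)>0$, this says that the open ball of radius $1/\kappa(x)$ around $X(x)-\mu(x)/\kappa(x)$ misses $X(\del M)$. Admissible functions exist whenever the boundary is embedded, and they may take negative values. For $0\leq R\leq\pi$ put
\begin{gather*}
V_R=|\Sp^{n-1}|\int_0^R\sin^{n-1}t\,dt,\qquad B_R=|\Sp^{n-1}|\sin^{n-1}R,\\
a_R=\frac n2V_R^{\frac2n},\qquad b_R=|\Sp^{n-1}|^{\frac1{n-1}}\cos R.
\end{gather*}
A \emph{cap of angle $R>0$} is a geodesic ball of radius $rR$ in a round $n$-sphere of some radius $r$. A \emph{cap of angle $0$} is a flat round $n$-disk.

\begin{thm}\label{main}
Let $n\geq3$, let $\kappa$ be admissible and let $0\leq R\leq\pi/2$. Then
\begin{equation}\label{main1}
\frac1{2n}\int_M|H|^2+\int_{\del M}\kappa\geq a_R|M|^{\frac{n-2}{n}}+b_R|\del M|^{\frac{n-2}{n-1}}.
\end{equation}
Equality holds if $X$ embeds $M$ as a cap of angle $R$ and $\kappa$ is the principal curvature of $\del M$ in $M$. For $R<\pi/2$ there is no other case of equality.
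\end{thm}

Here $H=\Delta X$ is the mean curvature vector, $|M|$ and $|\del M|$ are the induced measures, and $\omega_n=|\Sp^{n-1}|/n$. Since $a_R,b_R\geq0$, a cap which is not larger than a hemisphere minimizes the left hand side of \eqref{main1} among all submanifolds with at least its area and at least its boundary area. For larger caps this statement is false, as comparison with the hemisphere of equal area shows.

Let $K\subset\R^d$ be a $C^1$ domain such that each point of $\del K$ is touched by an open unit ball contained in $K$. By Blaschke's rolling theorem \cite{BS}, the interior of any $C^2$ convex body with principal curvatures at most $1$ is an example. We say that $M$ is \emph{perpendicular to $\del K$ from the inside} if $X(\del M)\subset\del K$ and $\mu$ is the outward normal of $K$. In this case $\kappa\equiv1$ is admissible.

\begin{cor}\label{free}
Let $n\geq3$ and suppose that $M$ is perpendicular to such a $\del K$ from the inside or, more generally, that $\kappa\equiv1$ is admissible. Then
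\begin{equation}\label{free1}
\frac{n-1}{2n}|M|^{\frac{2-n}{n}}\int_M|H|^2+\omega_n^{\frac{2-n}{n}}|\del M|\geq\omega_n^{\frac{2-n}{n}}|\Sp^{n-1}|,
\end{equation}
with equality exactly for flat unit disks. The factor $\frac{n-1}{2n}$ cannot be lowered. More precisely, if $|\del M|=|\Sp^{n-1}|\cos^{n-1}R$ with $0<R<\pi/2$, then
\begin{equation}\label{free2}
|M|^{\frac{2-n}{n}}\int_M|H|^2\geq n^2V_R^{\frac2n},
\end{equation}
with equality exactly for caps of angle $R$ in spheres of radius $\cot R$.
\end{cor}

A bound on the curvature of $\del K$ cannot replace the ball condition. The cylinder $\frac12\Sp^{n-1}\times[0,\delta]$ is perpendicular to the flat boundary of the slab $\R^n\times(0,\delta)$, and it violates \eqref{LS} for small $\delta$.

For surfaces, Volkmann \cite{V} proved the Li--Yau type inequality $\frac14\int|H|^2+|\del M|\geq2\pi$ in the unit ball, compare \cite{LY}. In \cite[Sec.~5]{V} he treated arbitrary supports by means of their ball curvatures. Theorem \ref{main} is a higher dimensional counterpart of these results; note that for $n=2$ the right hand side of \eqref{main1} equals $2\pi$ for every $R$. For minimal submanifolds of the ball the sharp area bound is due to Brendle \cite{B}. Further inequalities in the ball, under convexity assumptions, are contained in \cite{SWX,PS}. For closed submanifolds, Case and Mengesha \cite{CM} recently proved $\frac1{2n}\int|H|^2\geq a_\pi|M|^{(n-2)/n}$ as a consequence of a sharp $L^2$ Michael--Simon inequality. We know of no earlier sharp inequality of the type \eqref{main1} for general supports in dimensions $n\geq3$.

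We derive \eqref{main1} from the following Sobolev inequality. We write
\[
k=\frac{n-2}{2},\qquad p=\frac{2n}{n-2},\qquad q=\frac{2(n-1)}{n-2},
\]
and $\|\cdot\|_p$, $\|\cdot\|_q$ denote the norms of $L^p(M)$ and $L^q(\del M)$ respectively.

\begin{thm}\label{sob}
Under the assumptions of Theorem \ref{main}, every $f\in H^1(M)$ satisfies
\begin{equation}\label{sob1}
\int_M\Big(\frac1k|\nabla f|^2+\frac1{2n}|H|^2f^2\Big)+\int_{\del M}\kappa f^2\geq a_R\|f\|_p^2+b_R\|f\|_q^2.
\end{equation}
\end{thm}

On the flat half-space this family of inequalities is due to Carlen and Loss \cite{CL}, and its endpoint $R=0$ to Escobar \cite{E}. Like Case and Mengesha, we show that a failure of the inequality produces an extremal function, and then test its second variation with balanced coordinate functions. This idea goes back to Hersch \cite{He} and to Frank and Lieb \cite{FL}.

The boundary requires two further steps. First, we replace the coordinate functions by a non-expanding map built from the round balls which miss $X(\del M)$. Its construction is inspired by the use of such balls in \cite{KP} and by the gluing of non-positively curved spaces along convex sets \cite[Ch.~II.11]{BH}. Second, we vary $R$ together with $f$, in the spirit of the differential inequalities for isoperimetric profiles \cite{BP}.

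We do not decide whether \eqref{main1} persists for $R>\pi/2$, we do not classify equality for $R=\pi/2$, and we do not treat powers of $|H|$ below two.

\section{Construction of test functions}

Until Section \ref{final} we assume that $\kappa$ is smooth. For $\e\geq0$ put
\[
Q_\e(f)=\int_M\Big(\frac1k|\nabla f|^2+\Big(\frac1{2n}|H|^2+\e\Big)f^2\Big)+\int_{\del M}\kappa f^2,
\]
with associated operators $L_\e=-\frac1k\Delta+\frac1{2n}|H|^2+\e$ and $\cB=\frac1k\del_\mu+\kappa$.

We use the light cone model of M\"obius geometry in the following form. Let $\LL$ be the space of polynomials $\xi(z)=\frac\alpha2|z|^2+\ip vz+\xi(0)$ on $\R^d$, with the quadratic form
\begin{equation}\label{form}
(\xi,\xi)=|D\xi(z)|^2-2\alpha\xi(z).
\end{equation}
The right hand side does not depend on $z$. The form has signature $(d+1,1)$, and the non-negative polynomials constitute its closed future cone $\LL_+$. We write $|\xi|=|(\xi,\xi)|^{1/2}$. The null vectors $\iota(z)=\frac12|\cdot-z|^2$ satisfy $(\iota(z),\xi)=-\xi(z)$.

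Let $\cD\subset\LL$ be the convex cone of polynomials which are non-negative on $X(\del M)$, and let $\cD_1=\{\zeta\in\cD\colon(\zeta,\zeta)=1\}$. Condition \eqref{adm} states that for every $x\in\del M$
\[
\zeta_x(z):=\ip{z-X(x)}{\mu(x)}+\frac{\kappa(x)}2|z-X(x)|^2
\]
belongs to $\cD_1$. The vector $P_0=\int_{\del M}\iota(X)\in\LL_+$ is timelike, and $(\xi,P_0)\leq0$ for all $\xi\in\cD$.

\begin{lemma}\label{basic}
Let $\xi\in\LL$, $h=\xi\circ X$ and $E_\xi=(D\xi)^\perp+\frac hnH$. Wherever $h>0$,
\begin{equation}\label{basic1}
L_0h^{-k}=\frac n2h^{-k-2}\big(|E_\xi|^2-(\xi,\xi)\big),\qquad\cB h^{-k}=-h^{-k-1}(\zeta_x,\xi).
\end{equation}
For $\e>0$ the norm $Q_\e^{1/2}$ is equivalent to the $H^1$-norm.
\end{lemma}

\begin{proof}
We have $\Delta h=n\alpha+\ip H{D\xi}$ and, by \eqref{form}, $2\alpha h=|\nabla h|^2+|(D\xi)^\perp|^2-(\xi,\xi)$. Inserting this into
\[
L_0h^{-k}=h^{-k-1}\Big(\Delta h-\frac n{2h}|\nabla h|^2+\frac h{2n}|H|^2\Big)
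\]
gives the first identity. Polarizing \eqref{form} at $z=X(x)$ gives $(\zeta_x,\xi)=\del_\mu h-\kappa h$, which is the second one.

In particular, $U=P_0(X)^{-k}$ satisfies $L_0U\geq0$ and $\cB U\geq0$. Hence
\[
Q_0(U\psi)=\int_M\Big(\frac1kU^2|\nabla\psi|^2+\psi^2UL_0U\Big)+\int_{\del M}\psi^2U\cB U\geq0,
\]
so $Q_\e(f)\geq\e\int_Mf^2$. The trace inequality gives $Q_\e(f)\geq\frac1{2k}\int_M|\nabla f|^2-C\int_Mf^2$, and the equivalence of norms follows.
\end{proof}

For the rest of this section let $u>0$ be a smooth solution of
\begin{equation}\label{EL}
L_\e u=\frac n2\lambda u^{p-1}\quad\text{in }M,\qquad\cB u=\beta u^{q-1}\quad\text{on }\del M,
\end{equation}
where $\lambda\in\{0,1\}$ and $\beta$ is a function on $\del M$. Put $\phi=u^{1/k}$ and $\hat g=\phi^2g$, where $g$ is the induced metric. Hats refer to $\hat g$. We denote the measures of $\hat g$ on $M$ and $\del M$ by $dV$ and $dB$, and their total masses by $V$ and $B$. From \eqref{EL} we get
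\begin{equation}\label{cov}
u^{1-p}L_\e(u\psi)=-\frac1k\hat\Delta\psi+\frac n2\lambda\psi,\qquad u^{1-q}\cB(u\psi)=\frac1k\del_{\hat\mu}\psi+\beta\psi,
\end{equation}
and therefore
\begin{equation}\label{Qcov}
Q_\e(u\psi)=\int_M\Big(\frac1k|\hat\nabla\psi|^2+\frac n2\lambda\psi^2\Big)dV+\int_{\del M}\beta\psi^2\,dB.
\end{equation}
Define
\[
m(\psi)=n\lambda\int_M\psi\,dV+\int_{\del M}\beta\psi\,dB,\qquad I(\psi_1,\psi_2)=\int_M\langle\hat\nabla\psi_1,\hat\nabla\psi_2\rangle\,dV-m(\psi_1\psi_2).
\]
We abbreviate $I(\psi)=I(\psi,\psi)$ and sum over components if $\psi$ has values in a Euclidean space.

The map $Z=\phi\,\iota(X)\colon M\to\LL_+$ takes null values and induces the metric $\hat g$. For $\xi\in\LL$ put
\[
\tau_\xi=-(Z,\xi)=\phi\,\xi(X).
\]
Let $0\neq\xi\in\LL_+$ with $|\xi|^2\geq\lambda$. Applying \eqref{basic1} and \eqref{cov} with $\psi=\tau_\xi^{-k}$, we find
\begin{equation}\label{ident}
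\hat\Delta\tau_\xi+n\lambda(\tau_\xi-1)-\e\phi^{-2}\tau_\xi=\frac n{2\tau_\xi}\Big(|\hat\nabla\tau_\xi|^2+\lambda(\tau_\xi-1)^2+|\xi|^2-\lambda+|E_\xi|^2\Big)
\end{equation}
wherever $\tau_\xi>0$. The zeros of $\tau_\xi$ are isolated, so by continuity we have everywhere
\begin{equation}\label{sub}
\hat\Delta\tau_\xi+n\lambda(\tau_\xi-1)\geq\e\phi^{-2}\tau_\xi,\qquad\del_{\hat\mu}\tau_\xi=\beta\tau_\xi+(\zeta_x,\xi).
\end{equation}

The boundary term $(\zeta_x,\xi)$ depends on $x$, and the following construction serves to control it. Fix $c>0$ and $P\in\LL_+$ with $|P|^2=\lambda+c^2$. For $x\in M$ put
\begin{equation}\label{deftau}
\cF_x=\{Y\in\LL_+\colon Z(x)-Y\in\cD\},\qquad\tau(x)=\max_{Y\in\cF_x}\big(c|Y|-(Y,P)\big).
\end{equation}
The sets $\cF_x$ are convex, and they are compact and uniformly bounded because $-(Y,P_0)\leq-(Z(x),P_0)$ on $\cF_x$. For $\zeta\in\cD_1$ and $\gamma=(\zeta,P)$ put
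\[
\xi(\zeta)=P-\big(\gamma+\sqrt{\gamma^2+c^2}\big)\zeta.
\]
Then
\begin{equation}\label{xi}
(\xi(\zeta),\xi(\zeta))=-\lambda,\qquad(\xi(\zeta),\zeta)=-\sqrt{\gamma^2+c^2},\qquad(\xi(\zeta),P)\leq-|P|^2+\frac{c^2}2<0.
\end{equation}
Thus $0\neq\xi(\zeta)\in\LL_+$. Since $P-\xi(\zeta)\in\cD$, the vectors $\xi(\zeta)$ form a bounded set.

\begin{lemma}\label{unfold}
The maximum in \eqref{deftau} is attained at a unique point $Y(x)$. Put $s=|Y|$ and $w=\tau-2cs$, and let $Y'$ be the projection of $Y$ to the Euclidean space $P^\perp$. Then the following holds.
\begin{enumerate}
\item[(i)] On $\del M$ we have $Y=Z$ and $s=0$.
\item[(ii)] $\tau=\max_{\zeta\in\cD_1}\tau_{\xi(\zeta)}\geq\tau_P>0$. At $x\in\del M$ the maximum is attained by $\zeta_x$.
\item[(iii)] The functions $\tau$, $s$ and $Y'$ are Lipschitz, and almost everywhere
\begin{align}
|P|^2|Y'|^2+\lambda s^2&=\tau w,\label{null}\\
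|P|^2|\hat\nabla Y'|^2+\lambda|\hat\nabla s|^2-\langle\hat\nabla\tau,\hat\nabla w\rangle&\leq n|P|^2.\label{short}
\end{align}
In particular $w\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $X(x)\in X(\del M)$. Every element of $\cF_x$ vanishes at $X(x)$, so $\cF_x=\{tZ(x)\colon0\leq t\leq1\}$ and the only maximizer is $Z(x)$. This proves (i).

If $X(x)\notin X(\del M)$, then $\cF_x$ contains a small positive multiple $Y_0$ of $P$. A maximizer $Y$ is therefore nonzero. It cannot be null, since then $|(1-t)Y+tY_0|$ would grow like $\sqrt t$. Hence $s=|Y|>0$. Put
\[
W=Z(x)-Y\in\cD,\qquad\nu=P+\frac csY.
\]
The vector $\nu$ is future timelike, and the differential of the function in \eqref{deftau} at $Y$ is $-(\cdot,\nu)$. We may vary $Y$ in the directions $-\cD$ and $\pm W$. This gives
\begin{equation}\label{KKT}
(W',\nu)\leq0\quad\forall W'\in\cD,\qquad(W,\nu)=0.
\end{equation}
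As $W\neq0$, it is spacelike.

(ii) Since $Z(x)\in\cF_x$, we have $\tau\geq\tau_P$. Let $\zeta\in\cD_1$ and $\ell=(Z(x),\zeta)$. If $\ell\leq0$, then $\tau_{\xi(\zeta)}(x)\leq\tau_P(x)$. If $\ell>0$, then $Z(x)-t\zeta\in\cF_x$ for $0\leq t\leq2\ell$, and the maximum over this segment is
\[
\tau_P(x)+\max_t\Big(t\gamma+c\sqrt{2t\ell-t^2}\Big)=\tau_P(x)+\ell\big(\gamma+\sqrt{\gamma^2+c^2}\big)=\tau_{\xi(\zeta)}(x).
\]
Thus $\tau\geq\tau_{\xi(\zeta)}$. If $X(x)=X(y)$ with $y\in\del M$, equality holds for $\zeta=\zeta_y$, because then $\ell=0$. Otherwise it holds for $\zeta=W/|W|$, because the maximizer lies on the corresponding segment.

(iii) Let $Y_1,Y_2$ be any maximizers at $x_1,x_2$, and use the corresponding indices for all other quantities. We claim that
\begin{equation}\label{two}
(Z_1,Z_2)\leq(Y_1,Y_2)+s_1s_2.
\end{equation}
If $X(x_2)\in X(\del M)$, this is the inequality $(Z_1-Y_1,Z_2)\leq0$, which holds by definition of $\cD$. So we may assume $s_1,s_2>0$. Put $t_i=(W_i,Y_i)/s_i$. From $(W_1,\nu_2)\leq0=(W_1,\nu_1)$ and its counterpart we get
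\[
(W_1,Y_2)\leq s_2t_1,\qquad(W_2,Y_1)\leq s_1t_2.
\]
Since $Z_i$ is null, $|W_i|^2=s_i^2-2s_it_i$. By \eqref{KKT} the vector $W_1/|W_1|-W_2/|W_2|$ has non-negative product with $\nu_1$ and non-positive product with $\nu_2$, so it is not timelike. Consequently
\[
(W_1,W_2)\leq|W_1||W_2|\leq\frac12\Big(\frac{s_2}{s_1}|W_1|^2+\frac{s_1}{s_2}|W_2|^2\Big)=s_1s_2-s_2t_1-s_1t_2.
\]
Expanding $(Y_1+W_1,Y_2+W_2)$ now gives \eqref{two}.

For $x_1=x_2$ and $s_1,s_2>0$, \eqref{two} forces equality in the reversed Cauchy--Schwarz inequality. So two maximizers are proportional, and hence equal.

From $-(Y,P)=\tau-cs$ we obtain
\[
|P|^2\big((Y,Y)+s^2\big)=|P|^2|Y'|^2+\lambda s^2-\tau w,
\]
which proves \eqref{null}. The same algebra applies to the differences $\delta Y=Y_1-Y_2$, $\delta s=s_1-s_2$, and so on. Therefore \eqref{two} is equivalent to
\begin{equation}\label{diff}
|P|^2|\delta Y'|^2+\lambda(\delta s)^2-\delta\tau\,\delta w\leq|P|^2(\delta Z,\delta Z).
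\end{equation}
By (ii), $\tau$ is Lipschitz and bounded away from zero. Writing \eqref{null} as $\lambda s^2+2c\tau s=\tau^2-|P|^2|Y'|^2$, we see that $|\delta s|\leq C(|\delta\tau|+|\delta Y'|)$. With $r=\operatorname{dist}(x_1,x_2)$, \eqref{diff} then gives $|\delta Y'|^2\leq Cr(r+|\delta Y'|)$. Hence $Y'$ and $s$ are Lipschitz. At points of differentiability we apply \eqref{diff} infinitesimally along a $\hat g$-orthonormal basis and sum, which gives \eqref{short}.
\end{proof}

We call the functions of Lemma \ref{unfold}, together with $\chi(x)=\sqrt{(\zeta_x,P)^2+c^2}$ on $\del M$, the \emph{unfolded data}. We also use the \emph{plain data}
\[
Y=Z,\qquad s=0,\qquad\tau=w=\tau_P,\qquad\chi(x)=-(\zeta_x,P).
\]
They satisfy \eqref{null} and \eqref{short} as well, because $Z$ is null and induces $\hat g$.

\begin{lemma}\label{integral}
For both the plain and the unfolded data,
\begin{equation}\label{trace}
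|P|^2I(Y')+\lambda I(s)-I(\tau,w)\leq n|P|^2V,
\end{equation}
and for every Lipschitz function $\psi\geq0$,
\begin{equation}\label{weak}
-I(\tau,\psi)\geq m(\psi)+\e\int_M\phi^{-2}\tau\psi\,dV+\int_{\del M}(\chi-\beta)\psi\,dB.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{short} and subtract the result of applying $m$ to \eqref{null}. This gives \eqref{trace}. For the plain data, \eqref{weak} follows from \eqref{sub} by partial integration.

Consider the unfolded data. The maximum of finitely many $\tau_{\xi(\zeta)}$ is a weak solution of the linear differential inequality in \eqref{sub}, and $\tau$ is a uniform limit of such maxima. So \eqref{weak} holds if $\psi$ vanishes on $\del M$.

For general $\psi$ apply this to $\psi\min(r/t,1)$, where $r$ is the $\hat g$-distance to $\del M$, and let $t\to0$. The only additional term is $t^{-1}\int_{\{r<t\}}\psi\,\del_r\tau\,dV$. We use Fermi coordinates $(x,r)$. By Lemma \ref{unfold}(ii), \eqref{sub} and \eqref{xi},
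\[
\frac{\tau(x,t)-\tau(x,0)}t\geq-\del_{\hat\mu}\tau_{\xi(\zeta_x)}(x)-Ct=\chi(x)-\beta(x)\tau(x)-Ct.
\]
Since $\tau$ and $\psi$ are Lipschitz, it follows that
\[
\liminf_{t\to0}\frac1t\int_{\{r<t\}}\psi\,\del_r\tau\,dV\geq\int_{\del M}(\chi-\beta\tau)\psi\,dB,
\]
and \eqref{weak} is proved.
\end{proof}

\section{Existence of extremal functions}

We record that
\begin{equation}\label{elem}
n\cot R\;V_R<B_R\qquad\text{for }0<R<\pi,
\end{equation}
because $\cos R<\cos t$ for $0<t<R$. Equivalently, $V_R^{-1/n}\sin R$ is strictly decreasing. Its range is $(0,\omega_n^{-1/n})$.

\begin{lemma}[Carlen--Loss, Escobar]\label{flat}
For $0\leq R\leq\pi$ and $f\in C^\infty_c(\overline{\R^n_+})$,
\[
\frac1k\int_{\R^n_+}|\nabla f|^2\geq a_R\|f\|_{L^p(\R^n_+)}^2+b_R\|f\|_{L^q(\del\R^n_+)}^2.
\]
\end{lemma}

\begin{proof}
We only have to put the known results into this form. Let $v=\int|f|^p$ and $b=\int_{\del\R^n_+}|f|^q$; by approximation we may assume $b>0$. As a function of $R$, the right hand side has the derivative
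\[
|\Sp^{n-1}|\sin R\,\Big(\big(V_R^{-1/n}\sin R\big)^{n-2}v^{\frac{n-2}n}-\big(b/|\Sp^{n-1}|\big)^{\frac{n-2}{n-1}}\Big).
\]
If $b^n\geq n^n\omega_nv^{n-1}$, it is thus maximal at $R=0$, where the claim is the trace inequality of \cite{E}.

Otherwise it is maximal at the angle $R$ of the cap with area $v=r^nV_R$ and boundary area $b=r^{n-1}B_R$. By \cite[Thm.~3.1]{CL}, see also \cite[Thm.~1.1]{MN}, the Dirichlet energy with given $v$ and $b$ is minimized by the function $f_0$ for which $f_0^{4/(n-2)}dz^2$ is the metric of this cap. Finally
\[
\frac1k\int|\nabla f_0|^2=r^{n-2}\Big(\frac n2V_R+\cot R\;B_R\Big)=a_Rv^{\frac{n-2}n}+b_Rb^{\frac{n-2}{n-1}}.\qedhere
\]
\end{proof}

Let $2M=M_1\cup M_2$ be the double of $M$, that is, two copies of $M$ glued along $\del M$. Then $H^1(2M)$ consists of the pairs $f=(f_1,f_2)$ in $H^1(M)$ with equal traces. We put $Q_\e(f)=Q_\e(f_1)+Q_\e(f_2)$. For $\theta>0$ and $f\in H^1(M)$ define
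\[
N_{\theta,R}(f)=\theta^{\frac2n}a_R\|f\|_p^2+\theta^{\frac1{n-1}}b_R\|f\|_q^2.
\]

\begin{lemma}\label{exist}
Let $\e>0$. Let $N$ be either $N_{\theta,R}$ on $H^1(M)$, with $0<\theta<1$ and $0\leq R\leq\pi/2$, or $a\|\cdot\|^2_{L^p(2M)}$ on $H^1(2M)$, with $0<a<a_\pi$. If $\sup N/Q_\e=1$, then the supremum is attained by a non-negative function.
\end{lemma}

\begin{proof}
We first show that there is $\vartheta<1$ such that
\begin{equation}\label{local}
N(g_j)\leq\vartheta\,Q_\e(g_j)+o(1)\qquad\text{whenever }g_j\rightharpoonup0\text{ in }H^1.
\end{equation}
Choose finitely many Lipschitz functions $\eta_i$ with $\sum\eta_i^2=1$, each supported in a chart which is $(1+\delta)$-bi-Lipschitz. The charts map to $\overline{\R^n_+}$ in the case of $M$ and to $\R^n$ in the case of $2M$, whose metric is continuous in reflected Fermi coordinates. Both norms satisfy $\|g\|^2\leq\sum\|\eta_ig\|^2$. Moreover $g_j\to0$ in $L^2$, both in the interior and on $\del M$. Now apply to $\eta_ig_j$ either Lemma \ref{flat} or the sharp Sobolev inequality $\frac1k\int_{\R^n}|\nabla f|^2\geq a_\pi\|f\|^2_{L^p}$ of \cite{A,T}. Since $\theta<1$ or $a<a_\pi$, respectively, \eqref{local} follows for small $\delta$.

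Let $Q_\e(f_j)=1$ and $N(f_j)\to1$. By Lemma \ref{basic} we may assume $f_j\rightharpoonup u$, with convergence almost everywhere in the interior and on $\del M$. Put $g_j=f_j-u$, so that $Q_\e(g_j)\to1-Q_\e(u)$. The Brezis--Lieb lemma \cite{BL} and the subadditivity of $t^{2/p}$ and $t^{2/q}$ give $N(f_j)\leq N(u)+N(g_j)+o(1)$. Hence
\[
1\leq N(u)+\vartheta(1-Q_\e(u))\leq Q_\e(u)+\vartheta(1-Q_\e(u)).
\]
So $Q_\e(u)=N(u)=1$, and $|u|$ is a maximizer.
\end{proof}

\section{The case of a positive perturbation}

In this section we prove \eqref{sob1} with $Q_\e$, $\e>0$, on the left hand side. We start with the endpoint $R=\pi/2$.

\begin{lemma}[The hemisphere]\label{hemi}
For $\e>0$ and $f\in H^1(M)$ we have $Q_\e(f)\geq a_{\pi/2}\|f\|_p^2$.
\end{lemma}

\begin{proof}
Since $a_{\pi/2}=2^{-2/n}a_\pi$, it suffices to prove $Q_\e(f)\geq a_\pi\|f\|^2_{L^p(2M)}$ on the double and to apply this to pairs $(f,f)$. Suppose that the best constant, which is positive, is less than $a_\pi$. By Lemma \ref{exist} there is a minimizer $u=(u_1,u_2)\geq0$. After multiplication by a constant it solves, in the weak sense,
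\[
L_\e u_i=\frac n2u_i^{p-1}\quad\text{in }M,\qquad u_1=u_2,\quad\cB u_1+\cB u_2=0\quad\text{on }\del M.
\]
The usual iteration \cite{Tr,Ch} shows that $u$ is bounded. The function $u_1-u_2$ solves a Dirichlet problem and $u_1+u_2$ solves a Robin problem. Linear theory, the strong maximum principle and Hopf's lemma then show that both $u_i$ are positive and smooth up to the boundary.

So \eqref{EL} holds on $M_i$ with $\lambda=1$ and with functions $\beta_i$ such that $\beta_1+\beta_2=0$. The measure $dB$ is the same from both sides. In this proof $V$, $m$ and $I$ denote the sums over both halves. The boundary terms cancel, so $m(\psi)=n\int_{2M}\psi\,dV$ for Lipschitz functions on $2M$. Since $p-2=2/k$, \eqref{Qcov} and the second variation give
\begin{equation}\label{gap}
I(\psi)\geq0\qquad\text{if }m(\psi)=0.
\end{equation}
On at least one half, say $M_2$, we have $I(\psi)\geq0$ for all Lipschitz functions $\psi$ which vanish outside this half. Otherwise a linear combination of two such functions, one for each half, would contradict \eqref{gap}.

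Let $c>0$ be small and $P\in\LL_+$ with $|P|^2=1+c^2$. We use the plain data on $M_1$ and the unfolded data on $M_2$. By Lemma \ref{unfold}(i) they fit together to Lipschitz functions $\tau,s,w,Y'$ on $2M$.

We choose $P$ so as to minimize $m(\tau)$ on the hyperboloid $|P|^2=1+c^2$. This is possible, because $m(\tau)\geq-(m(Z),P)$ and $m(Z)$ is future timelike. For fixed $x$ the maximum in \eqref{deftau} is a convex function of $P$ with a unique maximizer, so it is differentiable with differential $-(Y(x),\cdot)$. These differentials are uniformly bounded. Hence $m(Y')=0$ at the minimum.

Now $I(Y')\geq0$ by \eqref{gap}, and $I(s)\geq0$ because $s$ vanishes on $M_1$. So \eqref{trace} gives
\begin{equation}\label{h1}
-I(\tau,w)\leq n(1+c^2)V.
\end{equation}
The two functions $\chi$ have the sum $\sqrt{(\zeta_x,P)^2+c^2}-(\zeta_x,P)>0$. Adding \eqref{weak} over both halves, we therefore get
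\[
-I(\tau,\psi)\geq m(\psi)+\delta\,m(\tau\psi)\quad\text{for }\psi\geq0,\qquad\delta=\frac\e n\min_{2M}\phi^{-2}>0.
\]
Here $\delta$ does not depend on $c$. As $-I(\tau,1)=m(\tau)$, the choice $\psi=1$ yields $m(\tau)\geq(1+\delta)nV$. By \eqref{null} we have $s\leq\tau$ and hence $w\geq(1-2c)\tau$. The choice $\psi=w$ thus yields
\[
-I(\tau,w)\geq m(w)\geq(1-2c)(1+\delta)nV.
\]
For small $c$ this contradicts \eqref{h1}.
\end{proof}

The next lemma allows $\e=0$, since we will use it again for the equality case.

\begin{lemma}[Smaller caps]\label{key}
Let $\e\geq0$ and $\theta>0$. Suppose that $Q_\e(f)\geq N_{\theta,\rho}(f)$ for all $f\in H^1(M)$ and all $0\leq\rho\leq\pi/2$, with equality for some $\rho=R<\pi/2$ and some $f=u\geq0$, $u\not\equiv0$. Then $u$ is smooth and positive. After multiplication by a constant it solves \eqref{EL} with constant $\beta$, where
\begin{equation}\label{pin}
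\begin{aligned}
&\lambda=1,&&\beta=\cot R,&&B=\theta B_R,&&V=\theta V_R&&\text{if }R>0,\\
&\lambda=0,&&\beta=1,&&B=\theta|\Sp^{n-1}|,&&nV\leq B&&\text{if }R=0.
\end{aligned}
\end{equation}
Moreover, let $c=\beta$ and let $P$ be the positive multiple of $\int_{\del M}Z\,dB$ with $|P|^2=\lambda+\beta^2$. Then the unfolded data satisfy
\begin{equation}\label{key1}
m(\tau)\leq m(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $V=\|u\|_p^p$ and $B=\|u\|_q^q$. If $R>0$, normalize $u$ by $V=\theta V_R$. The function $\rho\mapsto N_{\theta,\rho}(u)$ is maximal at $R$, and the vanishing of its derivative gives $B=\theta B_R$. If $R=0$, then $B>0$, because $Q_\e(u)=0$ is impossible for $u\not\equiv0$ in view of $Q_\e\geq N_{\theta,\pi/2}$. In this case normalize by $B=\theta|\Sp^{n-1}|$. Then
\[
N_{\theta,\rho}(u)=B+\frac{\rho^2}2\Big(B^{\frac2n}(nV)^{\frac{n-2}n}-B\Big)+o(\rho^2),
\]
so $nV\leq B$. In both cases the first variation in $f$ gives \eqref{EL} with the stated constants. By the regularity theorem of \cite{Ch}, the strong maximum principle and Hopf's lemma, $u$ is smooth and positive.

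Let $\psi$ be Lipschitz with $\int_{\del M}\psi\,dB=0$. This applies to $s$, and by the choice of $P$ and Lemma \ref{unfold}(i) it also applies to the components of $Y'$. Since $\chi\geq\beta$, \eqref{weak} gives
\begin{equation}\label{k1}
-I(\tau,w)\geq m(w)=m(\tau)-2\beta m(s).
\end{equation}

Suppose first that $R=0$. As $q-2=1/k$, the second variation in the direction $u\psi$ gives $I(\psi)\geq0$. Furthermore $m(s)=0$ and $|P|=1$. So \eqref{trace} and \eqref{k1} yield $m(\tau)\leq nV\leq B=m(1)$.

Now let $R>0$ and put $A=B-n\beta V$, which is positive by \eqref{elem}. Let $\bar\psi=V^{-1}\int_M\psi\,dV$. The function
\[
G(t,\eta)=Q_\e(u(1+t\psi))-N_{\theta,R+\eta}(u(1+t\psi))
\]
has a local minimum at the origin. By \eqref{pin} the subtracted term equals
\[
\frac n2V\Big(\frac{V_{R+\eta}}{V_R}\Big)^{\frac2n}\Big(\frac1V\int_M(1+t\psi)^p\,dV\Big)^{\frac2p}+B\,\frac{\cos(R+\eta)}{\sin R}\Big(\frac1B\int_{\del M}(1+t\psi)^q\,dB\Big)^{\frac2q}.
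\]
Up to terms of third order,
\[
\frac{V_{R+\eta}}{V_R}=1+\frac BV\eta+\frac{(n-1)\beta B}{2V}\eta^2,\qquad\frac{\cos(R+\eta)}{\sin R}=\beta-\eta-\frac\beta2\eta^2.
\]
Together with \eqref{Qcov} this shows that the quadratic part of $G$ is
\[
\frac1k\big(I(\psi)+nV\bar\psi^2\big)t^2-2B\bar\psi\,t\eta+\frac{kAB}{nV}\eta^2.
\]
It is non-negative, so $I(\psi)+nV\bar\psi^2\geq nVB\bar\psi^2/A$. Since $m(\psi)=nV\bar\psi$, this means
\begin{equation}\label{k2}
I(\psi)\geq\frac\beta A\,m(\psi)^2.
\end{equation}
We insert \eqref{k1} and \eqref{k2} into \eqref{trace} and use $n|P|^2V=m(1)-\beta A$. The result is
\[
m(\tau)-m(1)+\frac\beta A\big(m(s)-A\big)^2\leq0,
\]
which proves \eqref{key1}.
\end{proof}

\begin{lemma}\label{strict}
For $\e>0$, $0\leq R\leq\pi/2$ and $f\in H^1(M)$ we have $Q_\e(f)\geq N_{1,R}(f)$.
\end{lemma}

\begin{proof}
The quantity $\Lambda(\theta,\rho)=\sup_fN_{\theta,\rho}(f)/Q_\e(f)$ is finite and continuous in $(\theta,\rho)$, and it tends to zero uniformly in $\rho$ as $\theta\to0$. If the lemma fails, there are $\theta\in(0,1)$ and $R\in[0,\pi/2]$ with
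\[
\Lambda(\theta,R)=\max_{0\leq\rho\leq\pi/2}\Lambda(\theta,\rho)=1.
\]
Lemma \ref{hemi} gives $\Lambda(\theta,\pi/2)\leq\theta^{2/n}<1$, so $R<\pi/2$. By Lemma \ref{exist} there is an extremal function, and Lemma \ref{key} gives $m(\tau)\leq m(1)$. On the other hand $\chi\geq\beta$, so \eqref{weak} with $\psi=1$ gives
\[
m(\tau)\geq m(1)+\e\int_M\phi^{-2}\tau\,dV>m(1).
\]
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

A continuous admissible function is a uniform limit of larger smooth functions, and these are again admissible. So Theorem \ref{sob} follows from Lemma \ref{strict} by letting $\e\to0$. The choice $f=1$ gives \eqref{main1}. A cap of angle $R>0$ in a sphere of radius $r$ has $|H|=n/r$ and satisfies \eqref{adm} with equality for $\kappa=r^{-1}\cot R$. Both sides of \eqref{main1} are then equal to $r^{n-2}(\frac n2V_R+\cot R\;B_R)$. For a flat disk of radius $r$ with $\kappa=1/r$ and $R=0$, both sides are equal to $r^{n-2}|\Sp^{n-1}|$.

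Conversely, suppose that equality holds in \eqref{main1} for some $R<\pi/2$. Then $f=1$ is extremal in \eqref{sob1}, and the first variation shows that $\kappa$ is constant. Lemma \ref{key} applies with $\e=0$ and $\theta=1$. After a dilation of $\R^d$ the normalized extremal function is $u=1$. Thus $\hat g=g$, $|H|^2=n^2\lambda$ and $\kappa=\beta$.

By \eqref{weak}, the linear functional $\psi\mapsto-I(\tau,\psi)-m(\psi)$ is non-negative on non-negative functions. By \eqref{key1} it vanishes at $\psi=1$, so it vanishes identically. Hence $\tau$ is a weak, and therefore smooth, solution of
\begin{equation}\label{lin}
\Delta\tau+n\lambda(\tau-1)=0\quad\text{in }M,\qquad\del_\mu\tau=\beta(\tau-1)\quad\text{on }\del M.
\end{equation}
Fix $x\in\del M$, and put $\xi=\xi(\zeta_x)$ and $v=\tau-\tau_\xi$. By Lemma \ref{unfold}(ii), \eqref{sub} and \eqref{lin},
\[
v\geq0,\qquad\Delta v\leq-n\lambda v\leq0,\qquad v(x)=0,\qquad\del_\mu v(x)=\chi(x)-\beta\geq0.
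\]
Hopf's lemma gives $v\equiv0$. So the right hand side of \eqref{ident} vanishes. In particular $\tau$ is constant, and $\tau\equiv1$ by \eqref{lin}. Thus along $M$
\[
\xi(X)=1,\qquad D\xi(X)=-\frac1nH.
\]
Together with $(\xi,\xi)=-\lambda$ and \eqref{form}, this gives $D^2\xi=\lambda\operatorname{id}$.

These data determine $\xi$, so $\xi$ does not depend on $x$. Neither does $\zeta:=\zeta_x=(P-\xi)/|P-\xi|$. Hence $z_1=X(x)-\mu(x)/\beta$ is the same point for all $x\in\del M$. Moreover $\tau_\xi\geq\tau_P$ means $\zeta(X)\leq0$. So $M$ lies in the closed ball of radius $1/\beta$ around $z_1$ and is perpendicular to its boundary.

If $R=0$, then $M$ is a free boundary minimal submanifold of a unit ball, with $n|M|=|\del M|=|\Sp^{n-1}|$. Brendle \cite{B} proved that such submanifolds have area at least $\omega_n$, with equality only if they lie in an $n$-plane; his proof applies to immersions. So $X$ is a covering of a flat unit disk, and hence an embedding.

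If $R>0$, then after a translation $\xi(z)=\frac12(1+|z|^2)$. Thus $|X|=1$ and $H=-nX$, that is, $M$ is minimal in $\Sp^{d-1}$. Let $r$ be the spherical distance from the unit vector $e=z_1\cos R$. We have shown that $r\leq R$ on $M$, and that $r=R$ and $\mu=\del_r$ on $\del M$. With $\varphi(r)=V_r/B_r$ we have
\[
\operatorname{div}_M(\varphi\,\del_r)=1-(1-n\varphi\cot r)\,|\del_r^\perp|^2.
\]
By the divergence theorem and \eqref{pin}, the integral of the left hand side is $\varphi(R)|\del M|=|M|$. In view of \eqref{elem}, $\del_r$ is therefore tangent to $M$.

So $M$ is swept out by great circle arcs which end in the finite set $X^{-1}(e)$. Hence $X(M)$ lies in the union of the finitely many great $n$-spheres tangent to $M$ at these points. It follows that $M$ is totally geodesic in $\Sp^{d-1}$ on a dense open set, and thus everywhere. Then $X$ is a covering of a cap of angle $R$, and hence an embedding. This completes the proof of Theorem \ref{main}.\qed

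\begin{proof}[Proof of Corollary \ref{free}]
If $|\del M|\geq|\Sp^{n-1}|$, then \eqref{free1} is trivial. Equality then means $H=0$ and $|\del M|=|\Sp^{n-1}|$. This is equality in \eqref{main1} with $\kappa=1$ and $R=0$, so $M$ is a flat unit disk.

Otherwise write $|\del M|=|\Sp^{n-1}|\cos^{n-1}R$ with $0<R<\pi/2$. Then $b_R|\del M|^{\frac{n-2}{n-1}}=|\del M|$, so \eqref{main1} with $\kappa=1$ is exactly \eqref{free2}. The equality case follows from Theorem \ref{main}. Since $V_R>\omega_n\sin^nR$, Bernoulli's inequality gives
\[
\frac{n-1}{2n}\,n^2V_R^{\frac2n}>n\omega_n^{\frac2n}\,\frac{n-1}2\sin^2R\geq n\omega_n^{\frac2n}\big(1-\cos^{n-1}R\big)=\omega_n^{\frac{2-n}n}\big(|\Sp^{n-1}|-|\del M|\big).
\]
Hence \eqref{free1} holds strictly. The caps of angle $R$ in spheres of radius $\cot R$ are perpendicular to a unit sphere from the inside and attain equality in \eqref{free2}. As $R\to0$, the ratio of the two ends of the last display tends to $1$. So the factor $\frac{n-1}{2n}$ is optimal.
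\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BP} C.~Bavard and P.~Pansu, \emph{Sur le volume minimal de $\R^2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 479--490.

\bibitem{B} S.~Brendle, \emph{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. \textbf{22} (2012), 621--626.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BS} J.~N.~Brooks and J.~B.~Strantzen, \emph{Blaschke's rolling theorem in $\R^n$}, Mem. Amer. Math. Soc. \textbf{80} (1989), no.~405.

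\bibitem{CL} E.~Carlen and M.~Loss, \emph{On the minimization of symmetric functionals}, Rev. Math. Phys. \textbf{6} (1994), 1011--1032.

\bibitem{CM} J.~S.~Case and D.~Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.

\bibitem{Ch} P.~Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{E} J.~F.~Escobar, \emph{Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. \textbf{37} (1988), 687--698.

\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. \textbf{219} (2012), 55--67.

\bibitem{He} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

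\bibitem{KP} R.~Kulkarni and U.~Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994), 89--129.

\bibitem{LSflow} B.~Lambert and J.~Scheuer, \emph{The inverse mean curvature flow perpendicular to the sphere}, Math. Ann. \textbf{364} (2016), 1069--1093.

\bibitem{LS} B.~Lambert and J.~Scheuer, \emph{A geometric inequality for convex free boundary hypersurfaces in the unit ball}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4009--4020.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{MN} F.~Maggi and R.~Neumayer, \emph{A bridge between Sobolev and Escobar inequalities and beyond}, J. Funct. Anal. \textbf{273} (2017), 2070--2106.

\bibitem{PS} S.~Pan and J.~Scheuer, \emph{Capillary quermassintegral inequalities in the unit ball}, arXiv:2604.15993.

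\bibitem{SWX} J.~Scheuer, G.~Wang and C.~Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces with free boundary in a ball}, J. Differential Geom. \textbf{120} (2022), 345--373.

\bibitem{T} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\bibitem{Tr} N.~Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 265--274.

\bibitem{V} A.~Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. \textbf{24} (2016), 195--221.

\end{thebibliography}

\end{document}
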